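\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\po}{\partial\Omega}
\newcommand{\RO}{R_{2,n}^{\Omega}}

\title{The two-plane transform from local Cauchy data: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Greenleaf and Uhlmann recovers the integral of a
Schr\"odinger potential over a two-plane $\Pi$ from the Cauchy data, near
$\Pi\cap\po$, of exponentially growing solutions concentrated on $\Pi$. We
give a self-contained proof that uses one Fourier series and one application
of Green's formula. It applies to bounded potentials on Lipschitz domains
$\Omega\subset\R^n$, $n\ge3$.
\end{abstract}

\setcounter{section}{-1}
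\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain, and let
$q\in L^\infty(\Omega)$. The Cauchy data of a solution $v\in H^1(\Omega)$ of
$(\Delta+q)v=0$ are its trace $v|_{\po}\in H^{\frac12}(\po)$ and its normal
derivative $\partial_nv\in H^{-\frac12}(\po)$, defined by
\begin{equation}\label{normal}
\langle\partial_nv,h\rangle=\int_\Omega(\nabla v\cdot\nabla h-qvh)\,dx,
\qquad h\in H^1(\Omega).
\end{equation}
All products and pairings are bilinear. Greenleaf and Uhlmann \cite{GU}
related the integral of $q$ over a two-plane $\Pi$ to the Cauchy data of
special solutions on an arbitrarily small neighborhood of
$\gamma_\Pi=\Pi\cap\po$. Our purpose is to give a short proof of their main
theorem.

Write $x=(x',x'')\in\R^2\times\R^{n-2}$. After a rotation and a translation
perpendicular to $\Pi$, we may assume that $\Pi=\{x''=0\}$. With $B_t$ the
ball of radius $t$ in $\R^{n-2}$, the two-plane transform relative to $\Omega$
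is
\begin{equation}\label{transform}
\RO f(\Pi)=\lim_{t\to0}A_f(t),\qquad
A_f(t)=\frac1{|B_t|}\int_{\Omega\cap\{|x''|<t\}}f\,dx.
\end{equation}
As in \cite{GU}, use of this symbol presupposes that the limit exists. It
exists and equals $\int_{\Pi\cap\Omega}f$ if $f\in C(\overline\Omega)$ and
$\gamma_\Pi$ has zero area. For bounded $f$ it exists for almost every
translate of $\Pi$, by Lebesgue's differentiation theorem.

Let $\rho$ range over an unbounded subset of
$\{\rho\in\C^2\times\{0\}:\rho\cdot\rho=0\}$ that is symmetric under
$\rho\mapsto-\rho$. Limits are taken as $|\rho|\to\infty$. Fix
$0<\beta<\frac14$ and a real, radial $\psi\in C_0^\infty(\R^{n-2})$ with
$\int\psi^2=1$, and put
\begin{equation}\label{amp}
a_\rho(x)=\delta^{-\frac{n-2}2}\psi(x''/\delta),\qquad \delta=|\rho|^{-\beta}.
\end{equation}
Also let $\Omega_\eta=\Omega\cap\{|x''|>\eta\}$.

\medskip
\noindent{\bf Definition.}
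A family $v_\rho=e^{\rho\cdot x}u_\rho\in H^1(\Omega)$, $|\rho|\ge C$, of
solutions of $(\Delta+q)v=0$ is {\it concentrated on $\Pi$} if
\begin{gather}
\|u_\rho-a_\rho\|_{L^2(\Omega)}\to0,\label{near}\\
|\rho|\,\|u_\rho\|_{L^2(\Omega_\eta)}+\|\nabla u_\rho\|_{L^2(\Omega_\eta)}
=o(|\rho|^{\frac12})\quad\text{for every }\eta>0.\label{far}
\end{gather}

We will construct such families for every bounded $q$. The definition asks for
less than the properties stated in \cite[\S1]{GU} for the families
$\mathcal F_q$. There $u_\rho=u_0+u_1+u_2$, where $u_0=a_\rho$ on $\Omega$, the
term $u_1$ is supported within $2\delta$ of $\Pi$ and tends to zero in
$L^2(\Omega)$, and
$|\rho|\|u_2\|_{L^2(\Omega)}+\|\nabla u_2\|_{L^2(\Omega)}\to0$. Thus the
following theorem applies to every family with those properties, however it is
constructed.

\begin{thm}\label{main}
Let $q_1,q_2\in L^\infty(\Omega)$, and let $v^{(1)}_\rho$, $v^{(2)}_\rho$ be
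corresponding families concentrated on $\Pi$. Let $\U$ be an open neighborhood
of $\gamma_\Pi$ in $\po$. Suppose that, along some sequence $\rho=\rho_k$ with
$|\rho_k|\to\infty$, either
\begin{itemize}
\item[\rm(a)] $v^{(1)}_{\rho}$ and $v^{(2)}_{-\rho}$ have the same Cauchy data
on $\U$, or
\item[\rm(b)] $v^{(1)}_{\rho}$ and $v^{(2)}_{\rho}$ have the same Cauchy data
on $\U$.
\end{itemize}
Then $\RO(q_1-q_2)(\Pi)=0$.
\end{thm}

Case (a), for $q_j\in H^s(\Omega)$ with $s>\frac n2$, is Thm.~1 of \cite{GU};
such potentials are bounded. Both cases follow from one asymptotic formula,
\eqref{key} below, which also computes the transform from the data. We include
(b) because (a) turns out to be very restrictive: it can hold only if $\Pi$
misses $\Omega$, and it forces the limit \eqref{transform} to exist (see \S3).
The proof of Thm.~\ref{main} makes no use of this fact. The local uniqueness
results of \cite{GU} combine the conclusion of Thm.~\ref{main} with Helgason's
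support theorem \cite{He}, and that step is unchanged.

Most of \cite{GU} is spent correcting $a_\rho$, by means of a truncated Faddeev
Green function and a decomposition of frequency space, so that the final
remainder tends to zero in $H^1$. Our observation is that no such correction is
needed. If Green's formula is localized by a cutoff in $x''$, the error is
bounded by the $L^2$ norm of one remainder times the $L^2$ norm of the gradient
of the other. The gradients may therefore be allowed to grow. For the ordinary
exponentially growing solutions with amplitude $a_\rho$, this product is
$O(|\rho|^{4\beta-1})$.

The ingredients are all known. The solutions are those of Sylvester and Uhlmann
\cite{SU}, and we construct them by H\"ahner's method \cite{Ha}. The version
with a general amplitude annihilated by $\rho\cdot\nabla$ appears in Salo's
notes \cite{S}; see also \cite{DKSU} for amplitudes depending on transversal
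variables. The amplitude \eqref{amp}, and its use in Alessandrini's identity
\cite{A}, come from \cite{GU}, and inserting a cutoff in that identity is a
common device. The closest later work we know is by Feizmohammadi \cite{F}, who
uses amplitudes supported near a plane, together with a Carleman estimate, in a
three-dimensional local problem with smooth boundary. Uniqueness from the
Dirichlet-to-Neumann map on any open piece of a smooth boundary has recently
been proved; see \cite{O,FK} and the references there. These works assume
equal measurements for all Dirichlet data supported in the piece, whereas
Thm.~\ref{main} concerns one sequence of solutions, whose traces need not be
supported in $\U$.

\section{Concentrated solutions}

The solutions we need are supplied by the following result.

\begin{thm}\label{exist}
For every $q\in L^\infty(\Omega)$ and all sufficiently large $|\rho|$, the
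equation $(\Delta+q)v=0$ has a solution
$v_\rho=e^{\rho\cdot x}(a_\rho+r_\rho)\in H^1(\Omega)$ with
\begin{equation}\label{rem}
|\rho|\,\|r_\rho\|_{L^2(\Omega)}+\|\nabla r_\rho\|_{L^2(\Omega)}
\le C|\rho|^{2\beta}.
\end{equation}
These solutions form a family concentrated on $\Pi$.
\end{thm}

We first prove Thm.~\ref{main}, and then construct the solutions.

\begin{proof}[Proof of Thm.~\ref{main}]
The compact set $\po\setminus\U$ does not meet $\Pi$. We can therefore choose
$\eta>0$ and a smooth function $\phi=\phi(x'')$ such that $\phi=1$ for
$|x''|\le\eta$ and $\operatorname{supp}\phi\cap\po\subset\U$. For solutions $v$
and $w$ with potentials $q_1$ and $q_2$, set
\[
W(v,w)=\langle\partial_nv,\phi w\rangle-\langle\partial_nw,\phi v\rangle.
\]
This depends only on the Cauchy data of $v$ and $w$ on $\U$, and it vanishes
when these data agree. By \eqref{normal},
\[
W(v,w)=\int_\Omega(q_2-q_1)\,\phi\,vw\,dx
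+\int_\Omega\nabla\phi\cdot(w\nabla v-v\nabla w)\,dx.
\]
Take $v=v^{(1)}_\rho=e^{\rho\cdot x}u^{(1)}$ and
$w=v^{(2)}_{-\rho}=e^{-\rho\cdot x}u^{(2)}$. The exponentials cancel, and their
derivatives contribute nothing because $\rho\cdot\nabla\phi=0$. Hence
\begin{equation}\label{green}
\begin{split}
W(v^{(1)}_\rho,v^{(2)}_{-\rho})
={}&\int_\Omega(q_2-q_1)\,\phi\,u^{(1)}u^{(2)}\,dx\\
&+\int_{\Omega_\eta}\nabla\phi\cdot
\bigl(u^{(2)}\nabla u^{(1)}-u^{(1)}\nabla u^{(2)}\bigr)\,dx.
\end{split}
\end{equation}
By \eqref{far} and Cauchy--Schwarz, the second integral is
$o(|\rho|^{-\frac12})\cdot o(|\rho|^{\frac12})=o(1)$. Since $a_{-\rho}=a_\rho$
is bounded in $L^2(\Omega)$, \eqref{near} gives $u^{(1)}u^{(2)}-a_\rho^2\to0$
in $L^1(\Omega)$. Moreover, $\phi a_\rho^2=a_\rho^2$ for large $|\rho|$. Thus
\begin{equation}\label{key}
W(v^{(1)}_\rho,v^{(2)}_{-\rho})=\int_\Omega(q_2-q_1)\,a_\rho^2\,dx+o(1).
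\end{equation}

Under (a), the left side is zero for $\rho=\rho_k$. Under (b), it equals
$W(v^{(2)}_{\rho_k},v^{(2)}_{-\rho_k})$, which tends to zero by \eqref{key}
with both potentials equal to $q_2$. In either case
$\int_\Omega(q_2-q_1)a_{\rho_k}^2\,dx\to0$.

It remains to identify this limit with the transform. Write
$\psi(y)^2=p(|y|)=-\int_{|y|}^\infty p'(t)\,dt$. For $f\in L^\infty(\Omega)$,
Fubini's theorem gives
\begin{equation}\label{avg}
\int_\Omega fa_\rho^2\,dx=-\int_0^\infty p'(t)\,|B_t|\,A_f(\delta t)\,dt
\longrightarrow\RO f(\Pi),
\end{equation}
since $p'$ has compact support and $-\int_0^\infty p'(t)|B_t|\,dt=\int\psi^2=1$.
Taking $f=q_2-q_1$ finishes the proof.
\end{proof}

The same argument recovers the transform of a single potential. If $v_\rho$ and
$v^0_\rho$ are concentrated families for $q$ and for the zero potential, then
\eqref{key} and \eqref{avg} give
\[
\RO q(\Pi)=-\lim_{|\rho|\to\infty}W(v_\rho,v^0_{-\rho}).
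\]
Here $v^0_{-\rho}$ is known, and only the Cauchy data of $v_\rho$ on $\U$ are
used.

\begin{proof}[Proof of Thm.~\ref{exist}]
Let $\Delta_\rho=e^{-\rho\cdot x}\Delta e^{\rho\cdot x}=\Delta+2\rho\cdot\nabla$.
Since $a_\rho$ depends only on $x''$, we have $\rho\cdot\nabla a_\rho=0$. The
equation for $r_\rho$ is therefore
\[
(\Delta_\rho+q)r_\rho=-(\Delta+q)a_\rho.
\]
By scaling, the right side has $L^2(\Omega)$ norm at most
$C\delta^{-2}=C|\rho|^{2\beta}$. Lemma~\ref{solve} below gives a solution
satisfying \eqref{rem}. As $2\beta<\frac12$, and $a_\rho$ vanishes on
$\Omega_\eta$ for large $|\rho|$, both \eqref{near} and \eqref{far} follow.
\end{proof}

\section{The $L^2$ estimate}

The one estimate still needed is standard \cite{SU,Ha}. We include H\"ahner's
proof.

\begin{lem}\label{solve}
There is a constant $C$, depending only on $\Omega$ and $\|q\|_{L^\infty}$,
with the following property. If $\rho\cdot\rho=0$, $|\rho|\ge C$ and
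$f\in L^2(\Omega)$, then $(\Delta_\rho+q)r=f$ has a solution $r\in H^1(\Omega)$
with
\[
|\rho|\,\|r\|_{L^2(\Omega)}+\|\nabla r\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}.
\]
\end{lem}

\begin{proof}
Fix $L$ with $\Omega\subset\{|x|<L\}$, and rotate so that $\rho=\tau(e_1+ie_2)$,
where $\tau=|\rho|/\sqrt2\ge1$. Extend $q$ and $f$ by zero to the cube
$K=(-L,L)^n$. The functions $e^{i\xi\cdot x}$, with
$\xi\in\frac\pi L(\mathbb Z^n+\frac12e_1)$, form an orthogonal basis of
$L^2(K)$, and $\Delta_\rho$ multiplies them by
\[
\sigma(\xi)=-|\xi|^2-2\tau\xi_2+2i\tau\xi_1.
\]
The imaginary part gives $|\sigma(\xi)|\ge\pi\tau/L$. When $|\xi|\ge4\tau$, the
real part gives $|\sigma(\xi)|\ge2\tau|\xi|\ge|\xi|$. Hence
$\tau+|\xi|\le C|\sigma(\xi)|$ for all these $\xi$. Dividing Fourier
coefficients by $\sigma$ thus defines an operator $G$ with
\[
\Delta_\rho Gg=g,\qquad
\tau\|Gg\|_{L^2(K)}+\|\nabla Gg\|_{L^2(K)}\le C\|g\|_{L^2(K)}.
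\]
For large $\tau$, the operator $qG$ has norm at most $\frac12$ on $L^2(K)$, and
$r=G(I+qG)^{-1}f$ is the required solution.
\end{proof}

This completes the proofs of Thms.~\ref{main} and \ref{exist}.

\section{Remarks}

(i) For the family of Thm.~\ref{exist}, the second solution can be replaced by
an explicit test function. If $h\in C^2(\R^n)$ and
$\operatorname{supp}h\cap\po\subset\U$, then
\begin{equation}\label{test}
\int_\Omega v\,(\Delta+q)h\,dx
=\int_{\po}v\,\partial_nh\,dS-\langle\partial_nv,h\rangle
\end{equation}
depends only on the Cauchy data of the solution $v$ on $\U$. For $v=v_\rho$ and
$h=e^{-\rho\cdot x}a_\rho$, the left side is, by \eqref{rem},
\[
\int_\Omega(a_\rho+r_\rho)(\Delta+q)a_\rho\,dx
=\int_\Omega a_\rho\Delta a_\rho\,dx+\int_\Omega qa_\rho^2\,dx
+O(|\rho|^{4\beta-1}).
\]
The first term on the right does not involve $q$. So $\RO q(\Pi)$ is determined
even by the data of $v_\rho$ within distance $C|\rho|^{-\beta}$ of $\Pi$.

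\medskip
(ii) We now show that hypothesis (a), the one used in \cite{GU}, forces
$\Pi\cap\overline\Omega$ to have zero area. For $\rho=\rho_k$, write
$\operatorname{Re}\rho=\tau\omega$ with $|\omega|=1$, and put $t=\omega\cdot x$
and $h=e^{-\rho\cdot x}a_\rho t_+^3$. Then
\[
(\Delta+q_j)h=e^{-\rho\cdot x}
\bigl((\Delta+q_j)(a_\rho t_+^3)-6\tau a_\rho t_+^2\bigr).
\]
For $v^{(1)}_\rho$, the quantity \eqref{test} is
$-6\tau\int_\Omega u^{(1)}a_\rho t_+^2\,dx+O(\delta^{-2})$. For
$v^{(2)}_{-\rho}$ it is $O(\delta^{-2})$, because $e^{-2\tau t}$ and
$\tau t^2e^{-2\tau t}$ are bounded for $t\ge0$ and $\tau\ge1$. By (a) the two
are equal. Dividing by $\tau$ and using \eqref{near}, we get
$\int_\Omega a_\rho^2t_+^2\,dx\to0$. Exchanging the two solutions gives the
same with $t_-$. The slab $|t|<\epsilon$ contributes at most $C\epsilon$ to
$\int_\Omega a_\rho^2\,dx$, so this integral tends to zero along the sequence.

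On the other hand, each $x\in\Pi\cap\overline\Omega$ is the vertex of a cone in
$\Omega$ of fixed height and aperture. Follow an interior ray of the cone,
making an angle with $\Pi$ that is bounded below, until the distance to $\Pi$
is $t_0\delta$, where $t_0>0$ is fixed with $p(t_0)\neq0$. For small $\delta$
we find there a ball of radius $c\delta$ in $\Omega$, within $C\delta$ of $x$,
on which $a_\rho^2\ge c\delta^{2-n}$. Hence
\[
\int_{\Omega\cap\{|y-x|<C\delta\}}a_\rho(y)^2\,dy\ge c\delta^2 .
\]
Integrating over $x\in\Pi\cap\overline\Omega$ bounds the area of this set by
$C\int_\Omega a_\rho^2$, so the area is zero.

In particular, under (a) the limit \eqref{transform} exists and vanishes for
every bounded $f$. For planes that meet $\Omega$, the content of the theorem
lies in formula \eqref{key} and in case (b).

\medskip
(iii) We have specified the families by their estimates, and not by the
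formulas of \cite{GU}, partly because those formulas appear to need a
correction in the version cited below. In the notation used there,
$\chi_3u_0=u_0$ and $\widetilde G_\rho\Delta_\rho=I-P_\rho$, so that
\[
u_0+u_1=\chi_3P_\rho u_0-\chi_3\widetilde G_\rho(qu_0).
\]
Both terms tend to zero in $L^2$. For the first, this is because the symbol of
$P_\rho$ is supported in $|\xi_1|\le|\rho|^{-\frac12}$; for the second, it is
because $\|\widetilde G_\rho\|_{L^2\to L^2}\to0$. Thus $u_1$, as defined,
cancels the amplitude. The cause is a term of size $|\rho|$, supported outside
$\Omega$, that comes from cutting off $u_0$ in $x'$. In the proof of
Thm.~\ref{exist} the error is restricted to $\Omega$ before it is inverted, and
no such term arises.

\end{document}
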